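\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Pp}{\mathbf P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\X}{\mathcal X}
\newcommand{\s}{\mathfrak S}

\begin{document}

\title{Mod $p$ cohomology of $\M_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10 (primary), 57K20, 55R80, 55N91 (secondary).}
\keywords{Mapping class group, curves of genus three, discriminants, Smith theory.}

\begin{abstract}
For every prime $p$ we determine all mod $p$ Betti numbers of the mapping class group of a closed surface of genus three. The main step is the corresponding computation for the space of non-singular ternary quartic forms.
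\end{abstract}

\maketitle

\section{Introduction}

Let $\M_3$ be the moduli stack of non-singular complex projective curves of genus $3$, and let $\Q$ be the complement of the hyperelliptic locus $\Hh\subset\M_3$. The cohomology of $\M_3$ is that of the mapping class group $\Gamma_3$ of a closed oriented surface of genus $3$. Fix a prime $p$, write $P(X)=\sum_j\dim H^j(X;\F_p)\,t^j$, and set
\begin{align*}
u&=1+t^2+3t^3+3t^4+5t^5+7t^6+8t^7+9t^8+9t^9+6t^{10}+6t^{11}+4t^{12}+t^{13}+t^{14},\\
v&=1+t^3+2t^4+3t^5+2t^6+t^9,\\
w&=1+t+t^2+2t^3+2t^4+2t^5+2t^6+2t^7+t^8.
\end{align*}
Our main result is

\begin{thm}\label{result}
The mod $p$ Poincar\'e series of $\Q$ and of $\Gamma_3$ are the following.
\begin{enumerate}
\item\label{resi}
$P(\Q)=\begin{cases}
\dfrac{u}{(1-t^4)(1-t^6)}&p=2,\\[8pt]
\dfrac{t}{1-t}+\dfrac{v}{1-t^4}&p=3,\\[8pt]
t^6+\dfrac{1+t^5}{1-t^6}&p=7,\\[8pt]
1+t^6&\text{otherwise}.
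\end{cases}$
\medskip
\item\label{resii}
$P(\Gamma_3)=\begin{cases}
\dfrac{u}{(1-t^4)(1-t^6)}+\dfrac{t^2w}{(1-t^2)^2(1-t^3)}&p=2,\\[8pt]
\dfrac{1+t^2+2t^3+2t^4+2t^5+t^6+t^9}{1-t^4}&p=3,\\[8pt]
t^6+\dfrac{1+t^5}{1-t^6}+\dfrac{t^2}{1-t}&p=7,\\[8pt]
1+t^2+t^6&\text{otherwise}.
\end{cases}$
\end{enumerate}
\end{thm}

The first values of $\dim H^j(\Gamma_3;\F_p)$ are therefore
$$\begin{array}{c|ccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10\\\hline
p=2&1&0&2&4&7&10&17&23&32&41&50\\
p=3&1&0&1&2&3&2&2&2&3&3&2\\
p=7&1&0&1&1&1&2&3&1&1&1&1
\end{array}$$
The theorem gives the number of $p$-primary cyclic summands of $H^j(\Gamma_3;\Z)$ for all $j$ and $p$. We do not determine their orders, or the ring structure.

The analogous problem in genus $2$ was solved by Benson and Cohen \cite{BC} in 1991, and to our knowledge it has not been solved for a closed surface of higher genus. In genus $3$, the rational cohomology is due to Looijenga \cite{Lo}. One has $H_2(\Gamma_3;\Z)=\Z\oplus\Z/2$ (\cite{Sa}, see also \cite{Pi}), in agreement with the table. Above degree $7$ the cohomology of $\Gamma_3$ is Farrell cohomology, which Xia computed at the primes $7$ and $3$ (\cite{X1,X2}). So for odd $p$ the new information lies in degrees at most $7$, while for $p=2$ it concerns the whole series. Mapping class groups of surfaces with boundary are torsion-free and have been studied by computer, see \cite{BBK}. The integral Chow rings of $\Q$ and $\M_3$ were found in \cite{DFV} and \cite{Bi}.

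Let $W$ be the standard representation of $\GL_3$, with basis $x,y,z$. We identify the space $V$ of quartic forms with $\mathrm{Sym}^4W\otimes(\det W)^{-1}$, so that scalars act with weight $1$. If $U\subset V$ is the set of non-singular forms, the canonical embedding gives $\Q=[U/\GL_3]$. Vassiliev \cite{Va} computed the real cohomology of $U$ by resolving the discriminant $V\setminus U$. We extend his result to all primes.

\begin{thm}\label{forms}
The polynomial $P(U)$ equals $(1+t)u$ for $p=2$, it equals $(1+t)(1+t^5)v$ for $p=3$, and it equals $(1+t)(1+t^3)(1+t^5)(1+t^6)$ for $p\geq5$.
\end{thm}

With real coefficients most strata of the resolution are acyclic. Modulo $2$ only one of the thirteen is, and the difficulty lies in the differentials. We compute a few of them, which shows that the total Betti number of $U$ is at most $128$ for $p=2$ and at most $40$ for $p=3$. The same numbers occur as total Betti numbers of the fixed loci of a Klein four-group and of a group of order $3$. By Smith's inequality the bounds are sharp. Equality in Smith's inequality also makes the spectral sequence of the Borel construction degenerate, and this lets us pass from $U$ to $\Q$.

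In \S\S~\ref{secQ} and \ref{secM} we prove the two theorems, assuming the upper bounds. These are established in \S~\ref{conf}. The form of Vassiliev's method that we need is set out in \S~\ref{method}.

\subsection*{Notation}\mbox{}

\smallskip
{\small\noindent\begin{tabular}{ll}
$\s_n$, $D_8$&the symmetric group on $n$ letters, and the dihedral group of order $8$.\\
$B(k,X)$&the space of $k$-element subsets of $X$.\\
$\pm$&the sign local system over $\F_p$ on a space of finite configurations.\\
$\Fl$&the manifold of complete flags in $\C^3$, with its free $\s_3$-action.\\
$c_i$, $\lambda$&the Chern classes of $W$, and $\lambda=c_1$.\\
$T_2$&the group of diagonal matrices in $\SL_3$ with entries $\pm1$.\\
$T_3$&the group generated by $\mathrm{diag}(\omega,\omega^2,1)\in\SL_2\subset\SL_3$, where $\omega=e^{2\pi i/3}$.\\
$b(X)$&the total dimension of $H^*(X)$.\\
$\rho$&the polynomial $P(\Pp^2)=1+t^2+t^4$.
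\end{tabular}}
\smallskip

Coefficients are in $\F_p$ unless stated otherwise. Inequalities between series are meant coefficientwise.

\section{Cohomology of $\Q$}\label{secQ}

We begin with three standard tools.

\begin{lem}\label{smith}
Let an elementary abelian $p$-group $T$ act on $X$, which is either a complex variety or a finite complex. Then $b(X^T)\leq b(X)$. Suppose that equality holds. Then $H^*_T(X)$ is free over $H^*(BT)$, has series $P(X)P(BT)$, and injects into $H^*_T(X^T)$. The same statements hold for $H^*_G(X)$ and $H^*(BG)$, with the same target $H^*_T(X^T)$, if the action extends to a connected Lie group $G\supset T$ such that $H^*(BG)\to H^*(BT)$ is injective.
\end{lem}

\begin{proof}
For $T$ see \cite[\S~3.10]{AP}. The Leray spectral sequence for $G$ injects at $E_2$ into that for $T$, so it degenerates too.
\end{proof}

\begin{lem}\label{local}
Let $p=3$ or $7$, and let $\mathcal Y$ be $\Q$ or $\Hh$. Denote by $\mathcal Y^{(p)}$ the stack of curves in $\mathcal Y$ endowed with a group of automorphisms of order $p$. Then $H^j(\mathcal Y)\to H^j(\mathcal Y^{(p)})$ is an isomorphism for large $j$. For $\Hh$ this holds for all $j\geq6$.
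\end{lem}

\begin{proof}
By the Riemann--Hurwitz formula, $(\Z/p)^2$ does not act in genus $3$. In a finite group with non-trivial cyclic Sylow $p$-subgroup, the subgroups of order $p$ are conjugate, and the normalizer of one of them has the same cohomology as the whole group. Now compare the Leray spectral sequences over the coarse moduli space. The stack $\Hh$ classifies a group of virtual cohomological dimension $5$, so the last claim follows from \cite[X.7]{Br}.
\end{proof}

Thirdly, let $S\to Y$ be an oriented sphere bundle with Euler class $e$ of degree $2r$, and decompose $H^*(Y)$ into cyclic $\F_p[e]$-modules. By the Gysin sequence, a summand generated in degree $d$ contributes to $P(S)$ the term
\begin{equation}\label{gysin}
t^d\ \text{ if it is free},\qquad t^d+t^{d+2rm-1}\ \text{ if it has length }m.
\end{equation}

The following relations are known, compare \cite{DFV}.

\begin{lem}\label{rel}
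One has $H_1(\Q;\Z)=\Z/9$ and $9\lambda=0$. In $H^*_{\SL_3}(U;\Z)$ one has $24c_2=28c_3=0$.
\end{lem}

\begin{proof}
The discriminant is irreducible of degree $27$, so it transforms by $\det^9$. This gives the first two claims. On $U\times\Pp^2$ the gradient is a nowhere vanishing section of $W\otimes\mathcal O(3)$. If $h$ is the hyperplane class, then $h^3+c_2h-c_3=0$. Hence
$0=27h^3+3c_2h+c_3=28c_3-24c_2h$,
and we conclude by the projective bundle formula.
\end{proof}

Next we study the fixed loci. A projective automorphism of order $3$ has either three distinct eigenvalues or two. Accordingly, write $\Q^{(3)}=\Zz\sqcup\Zz'$. The stack $\Zz$ is the quotient of $U^{T_3}$ by the normalizer of $T_3$ in $\GL_3$.

\begin{lem}\label{fixed}
\begin{enumerate}
\item For $p=2$ one has $b(U^{T_2})\geq128$.
\item For $p=3$ one has $b(U^{T_3})=40$. Moreover $\Zz\cong Y\times B\s_3$, where $Y$ is a surface with $P(Y)=1+2t+2t^2$, and $\det W$ is trivial on $\Zz$.
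\end{enumerate}
\end{lem}

\begin{proof}
(1) A $T_2$-invariant quartic is a quadratic form in $x^2,y^2,z^2$. It is non-singular if and only if all principal minors of its symmetric matrix $(m_{ij})$ are non-zero. We count such matrices over $\F_q$, for $q$ odd. Put
$$A=\frac{m_{23}^2}{m_{22}m_{33}},\quad B=\frac{m_{13}^2}{m_{11}m_{33}},\quad C=\frac{m_{12}^2}{m_{11}m_{22}},\quad D=\frac{m_{12}m_{13}m_{23}}{m_{11}m_{22}m_{33}}.$$
The fibres of $(A,B,C,D)$ are orbits of the diagonal torus with finite stabilizers, so they have $(q-1)^3$ points by Lang's theorem. The image is given by
$$D^2=ABC,\qquad A,B,C\neq1,\qquad 2D\neq A+B+C-1.$$
Let $\chi$ be the quadratic character. The first two conditions have $\sum(1+\chi(ABC))=(q-1)^3-1$ solutions. We must remove those with $(A+B+C-1)^2=4ABC$. As an equation in $C$, this has discriminant $16AB(1-A)(1-B)$. So it has $(q-1)^2+1$ solutions with $A,B\neq1$, and $q-1$ of these have $C=1$. The number of matrices is thus
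$$(q-1)^3(q^3-4q^2+6q-5).$$
By \cite{Ka}, this is the weight polynomial of $U^{T_2}$. The absolute values of its coefficients add up to $128$, which is therefore a lower bound for the total rational Betti number.

(2) A $T_3$-invariant quartic has the form
$$\alpha x^3z+\beta y^3z+\gamma x^2y^2+axyz^2+cz^4,$$
and it is singular if $\alpha\beta\gamma=0$. The diagonal torus acts transitively on the triples $(\alpha,\beta,\gamma)\in(\C^*)^3$, with stabilizer $T_3$. Hence $U^{T_3}\cong(\C^*)^3\times Y$, where $Y$ is the slice $\alpha=\beta=\gamma=1$. In the normalizer of $T_3$, the stabilizer of the slice is generated by $T_3$ and $(x,y,z)\mapsto(-y,-x,-z)$. This group $\s_3$ lies in $\SL_3$ and fixes $Y$ pointwise.

A form $f$ of the slice is non-singular along $z=0$, and $xf_x-yf_y=3z(x^3-y^3)$. So up to $T_3$ its singular points have the form $(r:r:1)$. The point with $r=0$ is singular when $c=0$, and a point with $r\neq0$ is singular when
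$(a,c)=(-2r^2-3r,\ r^4+r^3)$.
This parametrization is injective: two distinct parameters with the same image would have sum $-3/2$ and product $9/16$, which is absurd. Thus $Y$ is the complement in $\C\times\C^*$ of a closed curve homeomorphic to $\C\setminus\{0,-1\}$. Hence $P(Y)=(1+t)+t(1+2t)$.
\end{proof}

In \S~\ref{conf} we will prove the following bounds.

\begin{prop}\label{bounds}
The polynomials in Theorem~\ref{forms} are upper bounds for $P(U)$, in all degrees if $p\neq3$, and in degrees at most $13$ if $p=3$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{forms}]
For $p\geq5$ the bound is the real Poincar\'e polynomial of $U$ (\cite{Va}), so it is attained. For $p=2$ its value at $t=1$ is $128$, so it is attained by Lemmas~\ref{smith} and~\ref{fixed}.

Let $p=3$, and put $B^*=H^*_{\SL_3}(U)$. Since $c_3=0$ in $B^*$, the Leray--Hirsch theorem applies to $[U/\SL_2]\to[U/\SL_3]$, whose fibre is $S^5$ up to homotopy. In particular there is a class $\zeta\in H^5(U)$ which restricts on an orbit to the generator of $H^5(\SL_3)$. The primitive class in $H_5(\SL_3)$ acts on $H^*(U)$ by a derivation $\partial$, with $\partial\zeta=1$ after scaling. The identity $\partial(\zeta a)+\zeta\partial a=a$ shows that $H^*(U)$ is free over the exterior algebra on $\zeta$. As $U$ is affine of dimension $15$, we can write
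$$P(U)=(1+t^5)\sum_{i=0}^{10}n_it^i,\qquad n_i\geq0,\quad n_0=1.$$
By Proposition~\ref{bounds}, the numbers $h^j=n_j+n_{j-5}$, for $j=0,\dots,13$, are at most
\begin{equation}\label{hj}
1,\ 1,\ 0,\ 1,\ 3,\ 6,\ 6,\ 2,\ 1,\ 4,\ 6,\ 5,\ 2,\ 0.
\end{equation}
Hence $b(U)=2(1+h^6+\dots+h^{10})\leq40$. By Lemmas~\ref{smith} and~\ref{fixed} equality holds, and \eqref{hj} is sharp for $6\leq j\leq10$.

Now apply Lemma~\ref{smith} to $T_3\subset\SL_2$. It shows that $B^*$ has series $\sum n_it^i/(1-t^4)$ and injects into $H^*_{T_3}(U^{T_3})$. This restriction factors through the circle bundle of $\det W$ over $\Zz$, which is trivial. So we get an injection
\begin{equation}\label{inj}
B^*\hookrightarrow H^*(\Zz\times S^1).
\end{equation}
Since $P(B\s_3)=(1+t^3)/(1-t^4)$, the Betti numbers of $\Zz\times S^1$ are $1,3,4,3$, followed by $4,7,6,3$ repeated periodically. As $\sum n_i=20$, the map \eqref{inj} is onto in large degrees. Therefore
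$$1+n_4+n_8=4,\qquad n_1+n_5+n_9=7,\qquad n_3+n_7=3.$$
By \eqref{hj} we have $n_2=n_8=0$, $n_1\leq1$, $n_3\leq1$, $n_5\leq5$ and $n_7\leq2$. Hence $n_3=1$, $n_7=2$ and $n_4=3$. From $h^9=4$ we get $n_9=1$, so $n_1=1$ and $n_5=5$. Finally $h^6=h^{10}=6$ gives $n_6=5$ and $n_{10}=1$. Thus $\sum n_it^i=(1+t)v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}\eqref{resi}]
If $p\neq3$, then $\lambda=0$ by Lemma~\ref{rel}, so $P([U/\SL_3])=(1+t)P(\Q)$. For $p=2$ we conclude by Lemma~\ref{smith}, applied to $T_2\subset\SL_3$.

Let $p\geq5$. Then $c_2$ vanishes as well, so the $S^5$-bundle of $W$ over $\Q$ has Poincar\'e polynomial $(1+t^5)(1+t^6)$. If $p\neq7$, its Euler class $c_3$ vanishes and $P(\Q)=1+t^6$.

Let $p=7$. The only quartic with an automorphism of order $7$ is Klein's, and $\Q^{(7)}$ classifies the non-abelian group of order $21$ (\cite[\S~6.5]{Do}). Its cohomology is free of rank $2$ over $\F_7[c_3]$. By Lemma~\ref{local}, $H^*(\Q)$ has exactly two free summands, one of them generated by $1$. The terms \eqref{gysin} add up to $1+t^5+t^6+t^{11}$. So the other free summand is generated in degree $5$, and there is one further summand, of length $1$, in degree $6$.

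Let $p=3$, and decompose $A^*=H^*(\Q)$ into cyclic $\F_3[\lambda]$-modules. Let $\xi$ generate $A^1$. The quartic $x^4+xy^3+yz^3$ has a cyclic group of automorphisms of order $9$. Its subgroup of order $3$ is generated in $\GL_3$ by $\mathrm{diag}(\omega,\omega,\omega^2)$, so $\det$ is faithful on this group. Hence the group maps isomorphically to $H_1(\Q;\Z)$, and $\xi\lambda^n\neq0$ for all $n$. So $1$ and $\xi$ generate free summands.

There are no other free summands. Indeed, $\lambda$ vanishes on $\Zz$. The stack $\Zz'$ parametrizes the curves $z^3=f(x)$ with $f$ monic and squarefree of degree $4$, so it is homotopy equivalent to $[B(4,\C)/\C^*]$. Since $P(B(4,\C))=1+t$ (\cite{Co}), we have $\dim H^j(\Zz')\leq1$ for all $j$. By Lemma~\ref{local} the rank of $A^*$ is at most $2$.

Let $\delta\colon B^j\to A^{j-1}\to B^{j-1}$ be integration over the circle followed by pull-back. Under \eqref{inj} it becomes contraction with $S^1$. The homology of $\delta$ is counted by the terms \eqref{gysin} of the summands that do not have length $1$. The series of $B^*$ is
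$$\frac{(1+t)v}{1-t^4}=1+t+t^3+4t^4+6t^5+5t^6+3t^7+4t^8+7t^9+6t^{10}+\cdots,$$
so \eqref{inj} is onto in degree $4$ and in all degrees $\geq7$. Consequently, for $j=3$ and $j\geq6$ we have $\delta B^{j+1}=H^j(\Zz)$, and $\delta$ is exact in degree $j$. The homology of $\delta$ thus lies in degrees $0,1,4,5$. Degrees $0$ and $1$ are exhausted by $1$ and $\xi$. A summand of finite length $m\geq2$ would give two classes whose degrees differ by at least $3$, so there is none. Hence
$$A^*=\F_3[\lambda]\oplus\xi\,\F_3[\lambda]\oplus A',\qquad\lambda A'=0.$$
By \eqref{gysin} the series of $A'$ is $v/(1-t^4)-1$, which proves the claim.
\end{proof}

The proof shows that $\delta$ is exact in degree $4$ as well. Since $H^4(\Zz)\subset B^4$, we obtain, for $p=3$:
\begin{equation}\label{onto}
H^j(\Q)\to H^j(\Zz)\ \text{ is onto for } j=3,\ j=4\text{ and } j\geq6.
\end{equation}

\section{Cohomology of $\M_3$}\label{secM}

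Let $O$ be the space of squarefree binary octics. Then $\Hh=[O/(\C^*\times\PGL_2)]$, where $\PGL_2$ acts through $\mathrm{Sym}^8\otimes\det^{-4}$ and $\C^*$ acts with weight $-2$. The element $-1\in\C^*$ is the hyperelliptic involution, and $H_1(\Hh;\Z)=\Z/28$ (see \cite{GV}). The cohomology of hyperelliptic mapping class groups and of mapping class groups of punctured spheres is studied in \cite{Co2,BCP}. We derive what we need directly.

For $p=2$ we use an argument that goes back to Duflot \cite{Du}. Let $\Gamma$ be a group with a central subgroup $\Z/2$, and let $e\in H^2(\Gamma)$ restrict non-trivially to it. Multiplication $\Z/2\times\Gamma\to\Gamma$ induces an injection $H^*(\Gamma)\to H^*(\Gamma)[x]$ which takes $e$ to a monic polynomial. So $e$ is not a zero divisor. This applies to the Euler class of any line bundle on $\Hh$ on which the hyperelliptic involution acts by $-1$.

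\begin{lem}\label{hyp}
\begin{enumerate}
\item For $p=2$ one has $P(\Hh)=w/\big((1-t^2)^2(1-t^3)\big)$.
\item For $p=3$ the Betti numbers of $\Hh$ satisfy $b_1=b_2=0$, $b_3\leq1$, $b_3+b_4\leq3$ and $b_4+b_5\leq3$.
\item For $p=7$ the ring $H^*(\Hh)$ is free graded commutative on generators of degrees $1$ and $2$. For the other primes $p\geq5$ one has $P(\Hh)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The singular configurations of binary octics are the sets of $k\leq4$ points and $\Pp^1$ itself, with $\partial\Pp^1=(\Pp^1)^{*4}$. In the notation of \S~\ref{method}, we get
\begin{equation}\label{oct}
P(O)\leq1+\sum_{k=1}^4t^k(m_k+t^2m_{k-1})+t^5m_4.
\end{equation}

(1) At $t=1$ the six terms of \eqref{oct} equal $1,2,3,4,6,4$, with sum $20$. The fixed locus in $O$ of an involution of $\Pp^1$ is $\C^*\times B(4,\C^*)$. By \cite{BCT}, we have $b(B(4,\C^*))=\sum_{k=0}^4m_k(1)=10$. So Lemma~\ref{smith} shows that \eqref{oct} is an equality, and that the $\Z/2$-equivariant spectral sequence of the resolution degenerates.

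Consider now the $\PGL_2$-equivariant spectral sequence, which consists of modules over $R=H^*(B\PGL_2)=\F_2[w_2,w_3]$. Let $T\subset\PGL_2$ be a Klein four-group. It has three orbits of two points on $\Pp^1$, and its other orbits are free. Thus $B(2,\Pp^1)^T$ consists of three points, $B(4,\Pp^1)^T$ consists of three points and a thrice punctured sphere, and $((\Pp^1)^{*4})^T$ is a sphere with three arcs attached. In each case equality holds in Lemma~\ref{smith}. Hence the columns for $k=0,2,4$ and for $\Pp^1$ are free, of total rank $1+3+6+4=14$. The columns for $k=1,3$ are the torsion modules $H^*(BS^1)$ and $H^*(B\s_3)$.

By the localization theorem, the rank of the abutment is $b(O^T)$. Here $O^T\cong\C^*\times B(2,\C\setminus\{0,1\})$, so this rank is $2\cdot7=14$, again by \cite{BCT}. A first non-zero differential must therefore have torsion image, and so it lands in column $1$ or $3$. These two columns inject into their $\Z/2$-equivariant counterparts, as one sees by restricting to a fixed configuration. So there is no such differential, and
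$$P([O/\PGL_2])=\frac{1+t^2(m_2+t^2)+t^4(m_4+t^2m_3)+t^5m_4}{(1-t^2)(1-t^3)}+\frac t{1-t^2}+\frac{t^3}{1-t}=\frac{w}{(1-t^2)(1-t^3)}.$$
The Euler class of $[O/\PGL_2]\to\Hh$ is not a zero divisor, so this series equals $(1-t^2)P(\Hh)$.

(2) Modulo $3$ this Euler class vanishes, because the discriminant has weight $\pm28$. Hence $(1+t)P(\Hh)\leq P(O)/(1-t^4)$. By \eqref{oct}, the coefficients of the right-hand side in degrees $0,\dots,5$ are at most $1,1,0,1,3,3$.

(3) Marking a Weierstrass point gives a cover of $\Hh$ of degree $8$, homotopy equivalent to $[B(7,\C)/\C^*]$. For $p\geq5$ one has $P(B(7,\C))=1+t$ (\cite{Co}), and the discriminant has weight $84$. So the cover is acyclic if $p\neq7$, and it has the stated cohomology ring if $p=7$. In the latter case both generators come from $\Hh$, since $H_1(\Hh;\Z)=\Z/28$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}\eqref{resii}]
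We use the Gysin sequence
$$\cdots\to H^{j-2}(\Hh)\xrightarrow{i_*}H^j(\M_3)\to H^j(\Q)\xrightarrow{\mathrm{res}}H^{j-1}(\Hh)\to\cdots.$$

For $p\neq3$ we claim that $i_*$ is injective, so that $P(\M_3)=P(\Q)+t^2P(\Hh)$. If $p\neq2,3,7$, this holds because $H^1(\Q)=0$. For $p=2,7$ it suffices, as in \cite{AB}, to show that the Euler class of the normal bundle is not a zero divisor. The conormal line at a curve $y^2=f(x)$ is spanned by $(dx)^2/y$. The hyperelliptic involution acts on it by $-1$, which settles $p=2$. An automorphism of order $7$ of $y^2=x^7-1$ acts on it non-trivially, which settles $p=7$.

For $p=3$ we claim that $i_*=0$. Since $\Gamma_3$ is perfect, the class $\xi\in H^1(\Q)$ has non-zero residue. Thus $i_*1=0$, and $i_*$ vanishes on all classes restricted from $\M_3$.

Let $\bar\Zz$ be the stack of genus $3$ curves with a group of order $3$ whose quotient has genus $1$. It is smooth of dimension $2$. It is the union of $\Zz$ and of the divisor $\Zz_h=\Hh^{(3)}$, which parametrizes the curves
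$$y^2=x(x^6+ax^3+1),\qquad a\neq\pm2.$$
In particular $\bar\Zz$ is connected. It is transversal to $\Hh$, because the hyperelliptic involution acts on its tangent planes along $\Zz_h$ and fixes only a line.

The substitution $x\mapsto1/x$ fixes $a$ and inverts the group of order $3$. The substitution $x\mapsto-x$ negates $a$ and centralizes this group. Taking invariants, we find that $H^*(\Zz_h)$ is free graded commutative on three classes: $\epsilon=d\log(a^2-4)$, a generator $\theta$ of $H^3(B\s_3)$, and its Bockstein $\pm c_2$. In particular $H^2(\Zz_h)=0$.

The class $\epsilon$ extends to $\bar\Zz$. Indeed, the Jacobian of the quotient curve defines a map $\bar\Zz\to\M_{1,1}$. On $\Zz_h$ the quotient is $s^2=r(r^2+ar+1)$, whose monodromy around $a=2$ generates $H_1(\SL_2(\Z);\Z)=\Z/12$.

By \eqref{onto}, there is a class in $H^3(\Q)$ which is non-zero on $T_3$. It extends to $\M_3$, because $H^2(\Hh)=0$. As $\bar\Zz$ is connected, a multiple of it restricts to $\theta$ on $\Zz_h$, and we denote this multiple by $\theta$ too. It follows that $H^*(\bar\Zz)\to H^*(\Zz_h)$ is onto. By Lemma~\ref{hyp}, it also follows that $H^3(\Hh)\cong H^3(\Zz_h)$.

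Using \eqref{onto} again, choose $\eta\in H^4(\Q)$ which restricts to $\theta\epsilon$ on $\Zz$. The residue of $\eta$ vanishes on $\Zz_h$, hence on $\Hh$. So $\eta$ extends to $\M_3$. The extension equals $\theta\epsilon$ on all of $\bar\Zz$, because $H^2(\Zz_h)=0$. Thus the classes $1,\theta,c_2,\eta$ and the Bockstein of $\eta$ restrict on $\Zz_h$ to the independent classes $1,\theta,c_2,\theta\epsilon,\pm c_2\epsilon$. By Lemma~\ref{hyp} they form a basis of $H^{\leq5}(\Hh)$. Hence $i_*$ vanishes on $H^{\leq5}(\Hh)$.

For $j\geq6$ we have $H^j(\Hh)\cong H^j(\Zz_h)$ by Lemma~\ref{local}. Every class of $H^j(\Zz_h)$ is the residue of a class in $\xi\cdot H^j(\bar\Zz)\subset H^{j+1}(\Zz)$, which comes from $\Q$ by \eqref{onto}. So $\mathrm{res}$ is onto, and the claim is proved. We have also found that $P(\Hh)=(1+t^3+t^4+t^5)/(1-t^4)$. The theorem now follows from $P(\M_3)=P(\Q)-tP(\Hh)$.
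\end{proof}

\section{Singular configurations of quartics}\label{conf}

In this section we prove Proposition~\ref{bounds}, using the strata $\Phi_i$, $F_i$ and the contributions $c(\cdot)$ defined in \S~\ref{method}. The singular configurations $K$ of plane quartics are classified in \cite[Proposition~6]{Va}. We list them, renumbered, in Table~\ref{list}. Each type is a single $\PGL_3$-orbit $X_i$. The last column contains the bounds that we are going to prove for $p=2$, where
$$s=(1+t+t^2+t^3)(1+t^2)(1+t^3),\qquad d=(1+t+t^2+t^3)(1+t+\dots+t^5).$$

\begin{table}[ht]
\caption{\label{list}Singular configurations, and bounds for their contributions modulo $2$}
\begin{tabular}{r|l|c|l}
$i$&configuration $K$&$\dim L(K)$&bound for $c(F_i)$\\\hline
1&one point&12&$t\rho$\\
2&two points&9&$t^2(1+t+t^2)\rho$\\
3&three collinear points&7&$t^3(1+t)\rho$ for $F_3\cup F_4$\\
4&a line&6&\\
5&three non-collinear points&6&$t^3(1+t+\dots+t^6)$\\
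6&three collinear points and a point off their line&4&$t^4(1+t)\rho$ for $F_6\cup F_7$\\
7&a line and a point off it&3&\\
8&four points in general position&3&$t^4s$\\
9&type 8 and one of its three diagonal points&2&$t^5d$\\
10&two lines&1&$0$\\
11&a non-singular conic&1&$t^5s$\\
12&the six vertices of a complete quadrilateral&1&$t^6s$\\
13&the plane&0&$t^6s+t^7(2s-d)$
\end{tabular}
\end{table}

The space $X_5$ retracts onto the space $\Fl/\s_3$ of orthogonal triples, and $X_2$ retracts onto $\Fl/\s_2$. For $p=2$, let $\mathrm{St}$ be the two-dimensional simple $\s_3$-module. It is projective, and $\F_2[\s_3/\s_2]=\F_2\oplus\mathrm{St}$. So for every free $\s_3$-space $E$ we have
\begin{equation}\label{st}
H^*(E/\s_2)\cong H^*(E/\s_3)\oplus\mathrm{Hom}_{\s_3}(\mathrm{St},H^*(E)).
\end{equation}
For $E=\Fl$ the second summand has series $t^2+t^4$.

Let $\Lambda=\Phi_1\cup\dots\cup\Phi_{12}$. Let $\Lambda'=\Phi_1\cup\dots\cup\Phi_7$ be the space of measures supported on the union of a line and a point.

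\begin{lem}\label{acyc}
The space $\Lambda'$ is acyclic if $p\neq3$. For $p=3$ it has no cohomology above degree $14$.
\end{lem}

\begin{proof}
Identify a point of $\Pp^2$ with the orthogonal projector onto it. Taking barycentres maps $\Lambda'$ onto the $8$-dimensional ball of positive semidefinite Hermitian matrices of trace $1$. Over a singular matrix the fibre is convex.

Over a definite matrix, a linear change of coordinates and the corresponding rescaling of masses identify the fibre with the space $\mathcal L$ of positive measures, supported on a line and a point, whose barycentre is the identity. Such a measure is the sum of a unit mass at a point $e$ and of a measure on $e^\perp$. For fixed $e$ these measures form a convex set. The point $e$ is unique unless the support is an orthogonal triple. So there is a Mayer--Vietoris sequence
$$\cdots\to H^j(\mathcal L)\to H^j(\Pp^2)\oplus H^j(\Fl/\s_3)\to H^j(\Fl/\s_2)\to\cdots.$$
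(Thus $\mathcal L$ has the cohomology of the complex of orthogonal decompositions of $\C^3$, studied in \cite{AL}.)

For odd $p$ we get $H^*(\mathcal L)\cong H^*(\Fl/\s_3)$. This vanishes above degree $6$, and it is trivial for $p\geq5$. For $p=2$, the generators of $H^2(\Pp^2)$ and $H^4(\Pp^2)$ pull back to classes on $\Fl$ which are not $\s_3$-invariant. By \eqref{st} they span a complement to $H^*(\Fl/\s_3)$, so $\mathcal L$ is acyclic. The lemma follows from the Leray spectral sequence over the ball.
\end{proof}

\begin{lem}\label{lines}
For $p=2$ one has $c(F_3\cup F_4)\leq t^3(1+t)\rho$ and $c(F_6\cup F_7)\leq t^4(1+t)\rho$.
\end{lem}

\begin{proof}
The space $F_3\cup F_4$ fibres over the dual plane. Fix a line $\ell$, so that $\partial\ell=\ell^{*3}$. The part of $F_3$ over $\ell$ has $\bar H_{22-j}=H^j(B(3,\ell))$, which is one-dimensional for $0\leq j\leq3$. The part of $F_4$ over $\ell$ has homology only in the degrees $21-j$ with $j=0,1$, and by Lemma~\ref{join} this homology is identified with $H^j(B(3,\ell))$.

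The boundary map factors through the subbundle with fibres $L(\ell)\subset L(K)$. So it is multiplication by the Euler class of $L(K)/L(\ell)$. This is the tautological line bundle on $B(3,\ell)\subset\Pp^3$, the complement of the discriminant quartic. Now $B(3,\ell)$ is homotopy equivalent to the closed $3$-manifold $\mathrm{SO}(3)/\s_3$, and the Euler class generates $H^2(B(3,\ell);\Z)=\Z/4$. Hence it is non-zero modulo $2$, and by Poincar\'e duality so is its product with the generator of $H^1$. Only the classes in degrees $22$ and $21$ survive. This proves the first bound.

For $F_6\cup F_7$ fix both the line and the point. The computation is the same, with an extra open interval that records the mass of the point. The base is again homotopy equivalent to $\Pp^2$.
\end{proof}

\begin{lem}\label{frames}
Let $p=2$. Then $P(X_8)=P(X_{12})=s$ and $P(X_9)=d$. The set $\Psi=\Phi_8\cup\Phi_9\cup\Phi_{12}$ is closed in $\Lambda\setminus\Lambda'$, and $\sum_j\dim\bar H_{21-j}(\Psi)\,t^j=2s-d$.
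\end{lem}

\begin{proof}
Both $X_8$ and $X_{12}$ have the form $\PGL_3/\s_4$, and $X_9=\PGL_3/D_8$. The rings $H^*(B\s_4)$ and $H^*(BD_8)$ are Cohen--Macaulay of dimension $2$, with series $(1+t^2)/\big((1-t)(1-t^3)\big)$ and $1/(1-t)^2$ (see \cite{AM}). So they are free over $H^*(B\PGL_3)=\F_2[c_2,c_3]$, and the cohomology of the homogeneous spaces is their quotient by $(c_2,c_3)$. This gives $s$ and $d$. In the same way $H:=H^*(\PGL_3/T_2)$ is a quotient of $H^*(BT_2)$.

The support of a measure outside $\Lambda'$ contains a projective frame, and a frame determines an element of $\PGL_3$. Hence the map $\PGL_3\times(\Delta(K)\setminus\Lambda')\to\Lambda\setminus\Lambda'$ is proper for every finite $K$. It follows that $\Psi$ is closed, and that the boundary maps
\begin{equation}\label{cx}
H^j(X_{12})\to H^j(X_9)\to H^j(X_8)
\end{equation}
are given by deleting one point of the configuration. (For a rational computation with the faces of the five- and six-point strata, see \cite[\S~3]{To}.)

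The second map deletes the diagonal point. It is the transfer of a triple cover, hence onto. The four points $(\pm1:\pm1:1)$ have stabilizer $T_2\rtimes\s_3$. After adding $(0:1:0)$, the stabilizer is $T_2\rtimes\langle\tau\rangle$, where $\tau$ interchanges $x$ and $z$. By \eqref{st}, the series $d-s$ of the kernel is the graded multiplicity of $\mathrm{St}$ in $H$.

Adding $(1:0:0)$ as well gives the vertices of the quadrilateral $x=\pm z$, $y=\pm z$. In the stabilizer $\s_4$ of the quadrilateral, the subgroup fixing this last vertex is $T_2$. So the first map of \eqref{cx} is pull-back to $H$ followed by transfer. The group $T_2$ permutes the four lines as $\langle(12),(34)\rangle$. The Stiefel--Whitney classes of this permutation representation generate the invariants in $H^*(BT_2)$ of the transposition $\tau'$ of $x$ and $y$. Hence the image of the pull-back contains $(1+\tau')H$. Transfer followed by pull-back to $H$ is $1+\tau$, and $(1+\tau)(1+\tau')$ has rank $1$ on $\mathrm{St}$. So the first map has graded rank at least $d-s$. The homology of the complex \eqref{cx} is therefore concentrated in its first term, and has series $2s-d$.
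\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounds} for $p=2$]
We check Table~\ref{list}. For types $1,2,5,8,9,12$ we use \eqref{finite}. The space $X_2$ is a $B(2,\Pp^1)$-bundle over the dual plane, and $P(X_5)=P(X_2)-t^2-t^4$ by \eqref{st}. Types $8,9,12$ are covered by Lemma~\ref{frames}, and types $3,4,6,7$ by Lemma~\ref{lines}.

If $K$ is a pair of lines, every singular configuration properly contained in $K$ lies in one of type $7$ or $9$ which is contained in $K$ and contains the node. So $\partial K$ is star-shaped about the node, and $\Phi_{10}$ has no Borel--Moore homology. If $K$ is a non-singular conic, then $\partial K=K^{*4}$. The base $X_{11}$ has the mod $2$ cohomology of $\mathrm{SU}(3)/\mathrm{SO}(3)$. So Lemma~\ref{join} gives $c(F_{11})\leq t^5m_4(1+t^2)(1+t^3)=t^5s$.

By Lemma~\ref{acyc}, we have $\bar H_j(F_{13})=\tilde H_{j-1}(\Lambda)=\bar H_{j-1}(\Lambda\setminus\Lambda')$. Here $\Psi$ contributes $t^7(2s-d)$ to $c(F_{13})$, and $\Phi_{11}$ contributes at most $t^6s$.

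Adding $1$ to the sum of the last column of the table gives the polynomial with coefficients
$$1,\ 1,\ 1,\ 4,\ 6,\ 8,\ 12,\ 15,\ 17,\ 18,\ 15,\ 12,\ 10,\ 5,\ 2,\ 1,$$
which is $(1+t)u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounds} for odd $p$]
Put $m=m_3$. Thus $m=t+t^2$ for $p=3$, and $m=0$ for $p\geq5$. Let $\Gamma\subset\GL_3$ be isomorphic to $\s_3$ or $\s_4$. We claim that
\begin{equation}\label{homog}
P(\GL_3/\Gamma)=(1+t)(1+t^3)(1+t^5),\qquad P(\GL_3/\Gamma;\pm)=m(1+t)(1+t^5).
\end{equation}
If $\Gamma\subset\SL_3$, the same formulas hold for $\SL_3/\Gamma$ without the factor $1+t$. For $p\geq5$ this follows by transfer. For $p=3$, an element of order $3$ in $\Gamma$ is conjugate to its inverse, so it generates a conjugate of $T_3$. Hence $c_1=c_3=0$ on $B\Gamma$. The modules $H^*(B\Gamma)$ and $H^*(B\Gamma;\pm)$ are free over $\F_3[c_2]$, with generators in degrees $0,3$ and $1,2$ respectively. The Gysin sequences give \eqref{homog}.

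\emph{Types $1,2,5$.} We have $c(F_1)=t\rho$ and $c(F_2)=t^4\rho$. We claim that $c(F_5)\leq t^9+t^3m(1+t)$. For $p\geq5$ this follows by transfer. For $p=3$, the only simple $\s_3$-submodule of $H^2(\Fl)$ is the sign representation. So the Cartan--Leray spectral sequence gives $H^1=H^2=0$ for $\Fl/\s_3$ with constant coefficients, and $b_0=0$, $b_1=1$, $b_2\leq2$ with coefficients in $\pm$. Now $\Fl/\s_3$ is a closed $6$-manifold with orientation system $\pm$ and Euler characteristic $1$. Hence the remaining twisted Betti numbers are $b_4=b_5=0$, $b_6=1$ and $b_3=b_2-1$. This proves the claim.

\emph{Types $3,4,6,7$.} Consider the closed subset of $F_3\cup F_4$ where the form is singular along the whole line $\ell$. It fibres over the dual plane with fibre $L(\ell)\times(\Delta(\ell)\setminus\ell^{*2})$, so it has no Borel--Moore homology, as $m_2=0$. Its complement is homotopy equivalent to the $\C^*$-bundle of $L(K)/L(\ell)$ over $X_3$, hence to $\SL_3/\s_3$. The same argument applies to $F_6\cup F_7$. Together these four strata contribute $(t^3+t^4)m(1+t^5)$.

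\emph{Types $8$--$13$, forms that are not squares.} These make up an open subset of $F_8\cup\dots\cup F_{13}$ which meets only $F_8$, $F_9$ and $F_{12}$. For fixed $K$, the forms in question are parametrized up to scalars by $B(2,\Pp^1)$, by $\C$ and by a point, respectively. Each of these spaces is acyclic and contains a point fixed by the stabilizer of $K$. So we may replace the space of pairs $(K,f)$ by an orbit $\GL_3/\s_4$, $\GL_3/D_8$ or $\GL_3/\s_4$. The local system $\pm$ is non-trivial in the first two cases and trivial in the third. The second case contributes nothing, by transfer. The other two contribute
$$\big(t^4m+t^6(1+t^3)\big)(1+t)(1+t^5).$$

\emph{Types $8$--$13$, squares.} Over a square $q^2$ the fibre is $\Delta(C)\setminus\Lambda'$, where $C$ is the zero set of $q$. If $C$ is a line, the fibre is empty. If $C$ is a pair of lines, then $\Delta(C)\cap\Lambda'$ is star-shaped about the node, so there is no contribution. If $C$ is a non-singular conic, then $\Delta(C)\cap\Lambda'=C^{*3}$. These squares form an orbit $\GL_3/\mathrm{SO}_3$, so by Lemma~\ref{join} they contribute at most $t^8m(1+t)(1+t^5)$. By Lemma~\ref{acyc}, the form $q=0$ contributes nothing for $p\geq5$, and only in degrees $\geq14$ for $p=3$.

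Since $1+t\rho+t^4\rho+t^9=(1+t)(1+t^3)(1+t^5)$, the sum of all terms is
$$(1+t)(1+t^5)\big((1+t^3)(1+t^6)+(2t^3+t^4)m\big),$$
up to terms of degree $\geq14$ when $p=3$. This is the required bound.
\end{proof}

\section{Vassiliev's method}\label{method}

The resolution used above is due to Vassiliev \cite{Va} and was developed further by Gorinov \cite{Go}. We describe it in terms of measures, which is convenient when the singular locus is infinite. For a locally compact space, $\bar H_j$ denotes Borel--Moore homology, defined as the dual of sheaf cohomology with compact supports. The homology of compact spaces is understood in the same sense.

Let $V$ be the space of ternary quartics or of binary octics, let $N=\dim V$, and let $\Sigma\subset V$ be the discriminant. Write $\Pp$ for $\Pp^2$ or $\Pp^1$ accordingly. For a closed set $K\subset\Pp$, let $\Delta(K)$ be the compact convex space of probability measures on $K$, with the weak topology. The \emph{self-join} $K^{*k}\subset\Delta(K)$ consists of the measures supported on at most $k$ points. Let $L(K)$ be the space of forms singular along $K$.

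For $\mu\in\Delta(\Pp)$ put $L(\mu)=L(\operatorname{supp}\mu)$, and let $K(\mu)$ be the common singular locus of the forms in $L(\mu)$. The sets $K(\mu)$ are the \emph{singular configurations}. The space $L(\mu)$ is the kernel of the Hermitian form $f\mapsto\int|df|^2d\mu$, which depends continuously on $\mu$. So $\dim L(\mu)$ is upper semicontinuous, and $L(\mu)$ is continuous where its dimension is constant. Moreover
$$\X=\{(f,\mu)\in V\times\Delta(\Pp):f\in L(\mu)\}$$
is closed. The projection $\X\to\Sigma$ is proper, with non-empty convex fibres. The Vietoris--Begle theorem and Alexander duality give
$$\tilde H^j(V\setminus\Sigma)\cong\bar H_{2N-1-j}(\X).$$
For a locally closed subset $Y\subset\X$ we define its \emph{contribution}
$$c(Y)=\sum_j\dim\bar H_{2N-1-j}(Y)\,t^j.$$
Then $P(V\setminus\Sigma)=1+c(\X)$, and $c(Y)\leq c(Y')+c(Y\setminus Y')$ whenever $Y'$ is closed in $Y$.

Order the families $X_i$ of singular configurations by decreasing $\dim L(K)$, and then by increasing $\dim X_i$. Put $\Phi_i=\{\mu:K(\mu)\in X_i\}$, and let $F_i$ be its preimage in $\X$. Each union $\Phi_1\cup\dots\cup\Phi_i$ is closed. The space $F_i$ is a vector bundle over $\Phi_i$. The space $\Phi_i$ is a bundle over $X_i$ with fibre $\Delta(K)\setminus\partial K$, where
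$$\partial K=\{\mu\in\Delta(K):K(\mu)\neq K\},\qquad\bar H_j(\Delta(K)\setminus\partial K)\cong\tilde H_{j-1}(\partial K).$$
If $K$ consists of $k$ points, then in all our cases this fibre is an open $(k-1)$-simplex and $\dim X_i+\dim L(K)=N-k$. Poincar\'e duality then gives
\begin{equation}\label{finite}
c(F_i)=t^kP(X_i;\pm).
\end{equation}

The construction is equivariant. If $G$ is a reductive group of symmetries, we may apply it fibrewise over closed manifolds approximating the classifying space of a maximal compact subgroup. For $p=2$ this gives a spectral sequence of $H^*(BG)$-modules converging to $H^*_G(V\setminus\Sigma)$, natural in $G$. It has one column $H^*(BG)$, and one column for the equivariant Borel--Moore homology of each $F_i$. For a finite type the latter is $H^{*-k}_G(X_i)$.

Finally, we recall the well-known relation between self-joins and braid groups. Put $m_k=P(B(k,\C);\pm)$, so that $m_0=m_1=1$. By \cite{Fu} and \cite{Co}, the next values are
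$$\begin{array}{c|ccc}
&m_2&m_3&m_4\\\hline
p=2&1+t&1+t&1+t+t^2+t^3\\
p=3&0&t+t^2&t+t^2\\
p\geq5&0&0&0
\end{array}$$

\begin{lem}\label{join}
For $k\geq1$ one has $\tilde H_{3k-1-j}((\Pp^1)^{*k})\cong H^j(B(k,\C);\pm)$. Restriction to the measures with exactly $k$ atoms embeds this group in $H^j(B(k,\Pp^1);\pm)$. Moreover $P(B(k,\Pp^1);\pm)=m_k+t^2m_{k-1}$.
\end{lem}

\begin{proof}
The measures in $(\Pp^1)^{*k}$ with fewer than $k$ atoms in $\C$ form a closed set, star-shaped about $\infty$. Its complement is a bundle of open simplices over $B(k,\C)$, which proves the first claim. This contractible set contains $(\Pp^1)^{*(k-1)}$. So the long exact sequence of the pair $\big((\Pp^1)^{*k},(\Pp^1)^{*(k-1)}\big)$ splits into short exact sequences, and these give the other two claims.
\end{proof}

\end{document}
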